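\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\med}{\operatorname{med}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\uq}{\underline{\vq}}
\newcommand{\oq}{\overline{\vq}}
\newcommand{\restated}[2]{\medskip\noindent\textbf{#1 (restated).}\quad\textsl{#2}}

\title{Optimal Pricing in Social Networks along a Single Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

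\begin{abstract}
A seller posts one price to the agents of a social network. Their private valuations are uniform on known intervals, and they exert non-negative, additive influences on each other. Chen, Lu, Sun, Tang, Wang and Zhu proved that the pessimistic and optimistic Bayesian Nash equilibria, and the best price under each, can be computed exactly in polynomial time. Their proof sweeps the price and handles the discontinuities of the equilibrium by Perron--Frobenius theory and recursion.

We give a short, elementary proof. Without reference to any price, we build one monotone polygonal path from ``nobody buys'' to ``everybody buys''. A single comparison shows that this path passes through the pessimistic equilibrium of every price. The only computational tool is Gaussian elimination.
\end{abstract}

\section{Introduction}

A product such as a messaging service is worth more to a customer when her friends own it too. If she does not know their valuations, she must decide on the basis of how likely they are to buy. One price can then support many equilibria. When influences are non-negative, there is a smallest one, called \emph{pessimistic}, and a largest one, called \emph{optimistic}. They bound the revenue that the seller can expect.

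The main theorem of Chen et al.~\cite[Theorem 3.9]{Chen} gives a polynomial-time algorithm for both equilibria and the corresponding optimal prices, for uniform valuations and arbitrary non-negative linear influences. We prove this result in the same generality, with a simpler algorithm and a much shorter analysis.

\paragraph{Computing the Equilibria.}
The difficulty is that a tiny price cut can set off a large cascade. Chen et al.\ maintain the exact equilibrium while the price falls, so they must detect each cascade and work out where it ends.

We maintain neither a price nor an equilibrium. We start with all buying probabilities at zero and keep raising those of the agents whose marginal willingness to pay is highest. This traces a path with at most $n(n+1)/2$ segments. To see that a given pessimistic equilibrium lies on the path, it suffices to look at the last point of the path below it (Lemma~\ref{lem:main}).

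\paragraph{Optimal Pricing Strategy.}
The path gives the equilibrium as a piecewise linear function of the price, with at most $2n+1$ pieces as in~\cite{Chen}. The revenue is quadratic on each piece and can be maximized directly.

\subsection{Related Work}

\paragraph{Pricing with equilibrium models.}
The closest work is~\cite{Chen}, which contains the only earlier proof of the full theorem that we know. We borrow from it. Our two kinds of direction are its slope vector and its ``quasi-eigenvector'', and our ratio tests and our way of counting pieces also come from there. What is new is the price-free rule for choosing who moves, together with Lemma~\ref{lem:main}. These replace the right-continuity lemma, the analysis of the diagonally dominant case by matrix series, the spectral radius test, both pivot lemmas, and the recursion with its correctness lemma.

Candogan, Bimpikis and Ozdaglar~\cite{CBO} also optimize a uniform price piece by piece, for a divisible good and under a dominance condition that makes the equilibrium unique. Describing demand with externalities through the marginal buyer goes back at least to Rohlfs~\cite{Rohlfs}.

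\paragraph{Least elements and complementarity.}
At a fixed price, the equilibrium condition is a bounded linear complementarity problem whose matrix has non-positive off-diagonal entries. The least-element theory of such matrices is classical~\cite{Chandra,CV}, and Pang~\cite{Pang} treats upper bounds. Fact~\ref{fact:least} is an instance of Tarski's description of a least fixed point~\cite{Tarski}, and Lemma~\ref{lem:dir} is a form of a standard property of these matrices~\cite{FP}. We prove both directly. Keeping the largest residuals tied while they fall is familiar from Lemke's algorithm~\cite{Lemke} and from least angle regression~\cite{LARS}. Examining a point of contact is the usual way to prove a comparison principle.

\paragraph{Other works.}
Besting, Hoefer and Huth~\cite{BHH} compute the least clearing state of a financial network by alternating linear increases with ``flooding'' steps, which resemble our two kinds of step. Their model conserves money, and influence obeys no such law. Least solutions of more general monotone affine systems can be found by policy iteration; see~\cite{MS}.

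\section{Model and Solution Concept}\label{sec:model}

We use the model of~\cite{Chen}, with agents $[n]=\{1,\dots,n\}$ and rational input.
\begin{itemize}
\item \textbf{Valuation:} The private values $v_i$ are independent, and $v_i$ is uniform on $[a_i,b_i]$ with $a_i<b_i$.
\item \textbf{Influence:} Agent $i$ gains $T_{j,i}\ge0$ if both she and agent $j$ buy, and $T_{i,i}=0$.
\item \textbf{Utility:} At price $p$, a buyer gets $v_i-p$ plus the influences of the other buyers. A non-buyer gets $0$.
\end{itemize}
We allow $a_i$, $b_i$ and $p$ to have either sign. Vectors are compared coordinatewise.

\begin{definition}[Equilibria]
The \emph{transfer function} $f_p:[0,1]^n\to[0,1]^n$ is given by
\[
[f_p(\vx)]_i=\Pr\Big[v_i-p+\sum_jT_{j,i}x_j\ge0\Big]
=\med\Big\{0,\,1,\,\frac{b_i-p+\sum_jT_{j,i}x_j}{b_i-a_i}\Big\},
\]
where $\med$ is the median. An \emph{equilibrium} at price $p$ is a fixed point of $f_p$. The \emph{pessimistic} equilibrium $\uq(p)$ and the \emph{optimistic} equilibrium $\oq(p)$ are the limits of the iterates of $f_p$ from $\zero$ and from $\one$, respectively.
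\end{definition}

Since $f_p$ is monotone and continuous, both limits exist and are fixed points. The \emph{revenue maximization problem} asks to maximize $p\sum_i[\uq(p)]_i$, or $p\sum_i[\oq(p)]_i$, over $p>0$.

The next definition separates the price from the rest of the data.

\begin{definition}[Bids and level]
Let $\vx\in[0,1]^n$. The \emph{bid} of agent $i$ is
\[
\pi_i(\vx)=b_i-(b_i-a_i)x_i+\sum_jT_{j,i}x_j .
\]
She is \emph{saturated} if $x_i=1$. The \emph{level} of $\vx$ is the highest bid of an unsaturated agent:
\[
\mu(\vx)=\max\{\pi_i(\vx):x_i<1\},\qquad \mu(\one)=-\infty .
\]
\end{definition}

The bid is what agent $i$ would pay if her value were at the edge of the top $x_i$ fraction of her distribution. We write $\pi(\vx)=\vb-A\vx$, where $A_{i,i}=b_i-a_i$ and $A_{i,j}=-T_{j,i}\le0$ for $j\ne i$. In terms of bids,
\begin{equation}\label{eq:f}
[f_p(\vx)]_i=\med\Big\{0,\,1,\,x_i+\frac{\pi_i(\vx)-p}{b_i-a_i}\Big\}.
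\end{equation}
This gives the following description, proved in Appendix~\ref{app:model}.

\begin{fact}\label{fact:least}
$\uq(p)$ is the least vector in $[0,1]^n$ whose level is at most $p$.
\end{fact}

\section{The Main Algorithm}\label{sec:main}

We build the path and then read the equilibria from it. The four lemmas of this section are proved in Appendix~\ref{app:main}.

\subsection{An example with a discontinuity}\label{sec:example}

The following instance is from~\cite{Chen}. Two agents have values in $[0,1]$, and $T_{1,2}=T_{2,1}=2$. Then $\uq(p)=\zero$ for $p\ge1$ and $\uq(p)=\one$ for $p<1$. Our path will go from $(0,0)$ through $(1,\frac12)$ to $(1,1)$, crossing the gap by points that need not be equilibria.

The example also shows that the optimal price must be understood with some care. The pessimistic revenue is $2p$ for $p<1$ and $0$ for $p\ge1$, so its supremum is only a one-sided limit. Our algorithm reports when this happens.

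\subsection{Building the path}

We would like to raise the probabilities of the highest bidders so that their bids all fall at unit speed. If this fails, we can raise them so that none of their bids falls at all.

\begin{lemma}\label{lem:dir}
Let $M$ be a square matrix with non-positive off-diagonal entries, and let $\vr$ have positive entries. Gaussian elimination finds a non-zero $\vd\ge\zero$ with $M\vd=\vr$ or $M\vd\le\zero$.
\end{lemma}

Start at $\vx^0=\zero$. While $\vx^t\ne\one$, compute $\vx^{t+1}$ as follows, writing $\mu_t=\mu(\vx^t)$.

\paragraph{Step 1:}
\emph{Let $W_t$ be the set of unsaturated agents whose bid at $\vx^t$ equals $\mu_t$.}

\paragraph{Step 2:}
\emph{Apply Lemma~\ref{lem:dir} to $M=A_{W_t\times W_t}$ and $\vr=\one$, and pad the result with zeros to get $\vd^t\in\mathbb{R}^n$. Call segment $t$ a \textbf{slide} in the first case of the lemma and a \textbf{jump} in the second.}

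\paragraph{Step 3:}
\emph{Move in direction $\vd^t$ until a new agent is saturated or, in a slide only, the bid of another unsaturated agent catches up with those of $W_t$. Call this point $\vx^{t+1}=\vx^t+\lambda_t\vd^t$.}

\medskip
Explicitly, $\lambda_t$ is the smallest of the numbers
\begin{equation}\label{eq:ratio}
\frac{1-x^t_i}{d^t_i}\quad(d^t_i>0)
\qquad\text{and, in a slide,}\qquad
\frac{\mu_t-\pi_j(\vx^t)}{1-[A\vd^t]_j}\quad(j\notin W_t,\ x^t_j<1).
\end{equation}
All of them are positive, because $[A\vd^t]_j\le0$ for $j\notin W_t$.

Let $\vy=\vx^t+s\vd^t$ with $0\le s<\lambda_t$. The same agents are saturated at $\vy$ as at $\vx^t$, and $\pi(\vy)=\pi(\vx^t)-sA\vd^t$. Hence, for every $i\in W_t$,
\begin{align}
\text{in a slide:}\quad&\mu(\vy)=\pi_i(\vy)=\mu_t-s,\quad\text{and}\quad\mu_{t+1}\le\mu_t-\lambda_t;\label{eq:slide}\\
\text{in a jump:}\quad&\mu(\vy)\ge\pi_i(\vy)\ge\mu_t.\label{eq:jump}
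\end{align}
Each segment saturates an agent or enlarges the set of highest bidders, so the process is short.

\begin{lemma}\label{lem:time}
The algorithm reaches $\vx^m=\one$ with $m\le n(n+1)/2$. It uses $O(n^5)$ arithmetic operations on numbers of polynomial bit length.
\end{lemma}

\subsection{Reading off the equilibria}

The \emph{path} is the polygonal line through $\vx^0,\dots,\vx^m$. It is non-decreasing in every coordinate. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:main}
For every real $p$, $\uq(p)$ is the first point of the path whose level is at most $p$.
\end{lemma}

This point is easy to locate. If $p\ge\mu_0$, it is $\zero$. Otherwise, since $\mu_m=-\infty$, there is a unique $t$ with
\[
\mu_{t+1}\le p<\min\{\mu_0,\dots,\mu_t\}.
\]
By \eqref{eq:slide} and \eqref{eq:jump}, the level on any segment $k$ is at least $\min\{\mu_k,\mu_{k+1}\}$. So the level exceeds $p$ up to $\vx^t$, and the same two relations give
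\begin{equation}\label{eq:formula}
\uq(p)=
\begin{cases}
\vx^t+(\mu_t-p)\vd^t&\text{if segment $t$ is a slide and $p\ge\mu_t-\lambda_t$,}\\
\vx^{t+1}&\text{otherwise.}
\end{cases}
\end{equation}
These cases, together with $p\ge\mu_0$, cut the price axis into explicit intervals on which $\uq$ is affine. Call the non-empty ones \emph{pieces}. There are at most $2m+1$ of them, which is enough for polynomial time. The sharper count of~\cite{Chen} also holds.

\begin{lemma}\label{lem:pieces}
There are at most $2n+1$ pieces.
\end{lemma}

\paragraph{The optimistic equilibrium.}
Keep $T$, and define a second instance by
\[
a_i'=-b_i-\sum_jT_{j,i},\qquad b_i'=-a_i-\sum_jT_{j,i}.
\]
Its bids are $\pi'(\vx)=-\pi(\one-\vx)$, so \eqref{eq:f} gives $f'_{-p}(\vx)=\one-f_p(\one-\vx)$. Iterating from $\vx=\zero$ yields $\oq(p)=\one-\uq'(-p)$. Thus a second run of the algorithm computes $\oq$.

\paragraph{The optimal price.}
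For either equilibrium, the revenue on a piece is a known rational polynomial in $p$ of degree at most two. It vanishes for $p\ge\max_i(b_i+\sum_jT_{j,i})$, where $f_p\equiv\zero$. Intersect each piece with $(0,\infty)$, and evaluate its polynomial at the finite endpoints and at an interior stationary point, if there is one. This gives the supremum over the piece and shows whether it is attained. Taking the best piece completes the proof of the main theorem.

\begin{theorem}\label{thm:main}
Let $a_i<b_i$, $T_{i,i}=0$ and $T_{j,i}\ge0$ for all $i,j$. In polynomial time one can compute exactly:
\begin{enumerate}
\item[\rm a)] the functions $\uq$ and $\oq$ on the whole price axis, each given by at most $2n+1$ affine pieces;
\item[\rm b)] for each of them, the supremum of the revenue over $p>0$ and a price attaining it. If no price attains it, the algorithm says so and returns a price at which it is a one-sided limit.
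\end{enumerate}
\end{theorem}

\section{Extensions}

Chen et al.\ remark that their method can accommodate \emph{fixed} agents, those with $a_i=b_i$. So can ours, although Theorem~\ref{thm:main} does not depend on this.

For a fixed agent, $[f_p(\vx)]_i$ is $1$ if $\pi_i(\vx)\ge p$ and $0$ otherwise. As $f_p$ may now be discontinuous, we define $\uq(p)$ and $\oq(p)$ as its least and greatest fixed points. By Tarski's theorem~\cite{Tarski}, these exist for any monotone map of $[0,1]^n$ to itself, and the former is the least $\vx$ with $f_p(\vx)\le\vx$. Here this inequality says that $\mu(\vx)\le p$ and that no unsaturated fixed agent bids exactly $p$.

List the fixed agents first in Step 2. They have $A_{i,i}=0$, so if $W_t$ contains any, segment $t$ is a jump in which one fixed agent moves alone. For $\vq=\uq(p)\ne\one$, the proof of Lemma~\ref{lem:main} finds a moving agent $i$ with $q_i<1$, and a point $\vz\le\vq$ of the path with $\mu(\vz)\le\pi_i(\vq)\le p$. If $i$ is fixed, the last inequality is strict. If not, $W_t$ has no fixed agent, so every unsaturated fixed agent bids below $\mu(\vz)$ at $\vz$. Either way $f_p(\vz)\le\vz$, and hence $\vz=\vq$.

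So $\uq(p)$ is the first point of the path with $f_p(\vx)\le\vx$, and \eqref{eq:formula} remains valid unless $p$ is one of the $\mu_t$. At those finitely many prices, test the vertices and the points of level $p$ on slides, in path order. For $\oq$, the reflection makes indifferent fixed agents decline. Under that rule $f_p(\vx)\le\vx$ is again equivalent to $\mu(\vx)\le p$, so \eqref{eq:formula} needs no exceptions.

\appendix
\bigskip
\begin{center}{\LARGE Appendix}\end{center}

\section{Proofs for Section~\ref{sec:model}}\label{app:model}

\restated{Fact~\ref{fact:least}}{$\uq(p)$ is the least vector in $[0,1]^n$ whose level is at most $p$.}

\begin{proof}
By \eqref{eq:f}, $[f_p(\vx)]_i\le x_i$ holds exactly when $x_i=1$ or $\pi_i(\vx)\le p$. So $\mu(\vx)\le p$ is equivalent to $f_p(\vx)\le\vx$. The fixed point $\uq(p)$ satisfies this. If $\vx$ satisfies it too, then by monotonicity every iterate of $f_p$ from $\zero$ is at most $\vx$, and so is the limit $\uq(p)$.
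\end{proof}

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

\restated{Lemma~\ref{lem:dir}}{Let $M$ be a square matrix with non-positive off-diagonal entries, and let $\vr$ have positive entries. Gaussian elimination finds a non-zero $\vd\ge\zero$ with $M\vd=\vr$ or $M\vd\le\zero$.}

\begin{proof}
If $M_{1,1}\le0$, take the first unit vector. If $M_{1,1}>0$ and $M$ has order one, take $d_1=r_1/M_{1,1}$. Otherwise eliminate the first variable: for $i,j>1$, put
\[
M'_{i,j}=M_{i,j}-\frac{M_{i,1}M_{1,j}}{M_{1,1}},\qquad
r'_i=r_i-\frac{M_{i,1}r_1}{M_{1,1}}.
\]
Since $M'_{i,j}\le M_{i,j}$ and $r'_i\ge r_i$, induction gives a non-zero $\vd'\ge\zero$ with $M'\vd'=\vr'$ or $M'\vd'\le\zero$. Let $\theta=1$ in the first case and $\theta=0$ in the second. Put $\vd=(d_1,\vd')$, where
\[
d_1=\frac{\theta r_1-\sum_{j>1}M_{1,j}d'_j}{M_{1,1}}\ge0 .
\]
Then $M\vd-\theta\vr=(0,\,M'\vd'-\theta\vr')$, which proves the claim.
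\end{proof}

\restated{Lemma~\ref{lem:time}}{The algorithm reaches $\vx^m=\one$ with $m\le n(n+1)/2$. It uses $O(n^5)$ arithmetic operations on numbers of polynomial bit length.}

\begin{proof}
A segment that saturates nobody is a slide, at whose end the agents of $W_t$ are still highest bidders and another agent has joined them. Then $W_{t+1}\supsetneq W_t$. So at most $k$ segments start with exactly $k$ unsaturated agents, and $m\le n(n+1)/2$. Each segment costs $O(n^3)$ operations.

For the bit lengths, change the unit of money so that $A$ and $\vb$ are integral. Gaussian elimination runs in polynomial time~\cite{Edmonds}, and its input here is always a submatrix of $A$ with right-hand side $\one$. So $\vd^t=\vu/\delta$, with $\vu$ and $\delta$ integral and of bit length bounded by a polynomial independent of $t$. By \eqref{eq:ratio}, $\vx^{t+1}-\vx^t$ equals
\[
\frac{1-x^t_i}{u_i}\,\vu\qquad\text{or}\qquad
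\frac{\mu_t-\pi_j(\vx^t)}{\delta-[A\vu]_j}\,\vu .
\]
Multiplying a common denominator of $\vx^t$ by $u_i$ or by $\delta-[A\vu]_j$ therefore gives one for $\vx^{t+1}$. Each segment thus adds polynomially many bits to the denominator, and all coordinates stay in $[0,1]$.
\end{proof}

\restated{Lemma~\ref{lem:main}}{For every real $p$, $\uq(p)$ is the first point of the path whose level is at most $p$.}

\begin{proof}
Let $\vq=\uq(p)$. The path is non-decreasing, so by Fact~\ref{fact:least} it suffices to show that it passes through $\vq$. This is clear if $\vq=\one$. Otherwise let $\vy$ be the last point of the path with $\vy\le\vq$, and write $\vy=\vx^t+s\vd^t$ with $0\le s<\lambda_t$.

Since $\vy$ is last, some agent $i$ has $d^t_i>0$ and $y_i=q_i$. She belongs to $W_t$, and $q_i=y_i<1$ because $s<\lambda_t$. Passing from $\vy$ to $\vq$ leaves her own probability unchanged and lowers nobody else's, so
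\[
\pi_i(\vy)\le\pi_i(\vq)\le\mu(\vq)\le p .
\]
Put $\vz=\vy$ if segment $t$ is a slide, and $\vz=\vx^t$ if it is a jump. By \eqref{eq:slide} and \eqref{eq:jump}, $\mu(\vz)\le\pi_i(\vy)\le p$. Fact~\ref{fact:least} now gives $\vq\le\vz\le\vy\le\vq$, so $\vq=\vy$.
\end{proof}

\restated{Lemma~\ref{lem:pieces}}{There are at most $2n+1$ pieces.}

\begin{proof}
The \emph{pattern} of a vector records which coordinates are $0$, fractional, or $1$. Each agent changes status at most twice along the path, so at most $2n+1$ patterns occur. Every piece is open on the right and so has an interior price $p$. We show that the pattern of $\uq(p)$ determines the piece. Note that by \eqref{eq:f}, a fractional agent bids exactly $p$ in equilibrium.

On a constant piece the bids do not vary with $p$, so nobody is fractional. The pattern then determines the vertex of the path, and hence the piece.

On the non-constant piece of slide $t$, the point $\uq(p)$ is interior to that segment. Among the unsaturated agents, only those of $W_t$ bid $p$. All of these are fractional, since $[A\vd^t]_i=1$ forces $d_i^t>0$. So the pattern determines both $W_t\neq\emptyset$ and the agents saturated at $\vx^t$. By the proof of Lemma~\ref{lem:time}, these two sets determine $t$.
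\end{proof}

\end{document}
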